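\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{A short proof of the $k$-clique isolation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$ and an integer $k \geq 1$, let $\iota(G,k)$ be the least number of vertices whose closed neighbourhoods together meet every $k$-clique of $G$. Borg, Fenech and Kaemawichanurat proved the sharp bound $\iota(G,k) \leq \frac{n}{k+1}$ for connected $n$-vertex graphs, the only exceptions being the $k$-clique and, for $k=2$, the $5$-cycle. We give a short self-contained proof that covers all $k$ at once. A single extremal choice shows that, at the cost of one vertex of the isolating set, at least $k+1$ vertices can be removed without disconnecting the graph.
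\end{abstract}

\section{Introduction}

Throughout, $k$ and $n$ are positive integers, and $[m]$ stands for $\{1, \dots, m\}$, with $[0] = \emptyset$. Graphs are finite and simple, and a connected graph has at least one vertex. We write $V(G)$ for the vertex set of a graph $G$. For $v \in V(G)$, the set $N[v]$ consists of $v$ and its neighbours. For $X \subseteq V(G)$, we put $N[X] = \bigcup_{v \in X} N[v]$, and we write $G[X]$ and $G-X$ for the subgraphs induced by $X$ and by $V(G) \setminus X$, respectively. A \emph{$k$-clique} is a complete graph on $k$ vertices. A $k$-clique contained in $G$ is identified with its vertex set.

Given a set $\mathcal{F}$ of graphs, a set $D \subseteq V(G)$ is \emph{$\mathcal{F}$-isolating} if no subgraph of $G-N[D]$ is isomorphic to a member of $\mathcal{F}$. This notion is due to Caro and Hansberg \cite{CaHa17}. When $\mathcal{F}$ consists of the $k$-clique alone, we speak of a \emph{$k$-clique isolating set}, and $\iota(G,k)$ is the minimum size of such a set. In particular, $\iota(G,1)$ is the domination number.

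With $k$ fixed, call a graph \emph{special} if it is a $k$-clique, or if $k=2$ and it is a $5$-cycle. Let $\iota(n,k)$ be the maximum of $\iota(G,k)$ over the connected $n$-vertex graphs $G$ that are not special. The following graph $B_{n,k}$ was constructed in \cite{BFK}. Put $q = \lfloor \frac{n}{k+1} \rfloor$, start with the path $1, 2, \dots, n-kq$, and, for each $i \in [q]$, add a $k$-clique $F_i$ on new vertices, all of them adjacent to $i$.

In Section~\ref{Proofsection}, we give a new proof of the theorem of Borg, Fenech and Kaemawichanurat.

\begin{theorem}[\cite{BFK}] \label{main}
Every connected $n$-vertex graph $G$ that is not special satisfies
\[ \iota(G,k) \leq \frac{n}{k+1}. \]
Moreover, for all $k \geq 1$ and $n \geq 3$,
\[ \iota(n,k) = \iota(B_{n,k},k) = \left\lfloor \frac{n}{k+1} \right\rfloor. \]
\end{theorem}

The bound is due to Ore \cite{Ore} for $k=1$, and to Caro and Hansberg \cite{CaHa17} and \.{Z}yli\'{n}ski \cite{Z} for $k=2$. Boyer and Goddard \cite{BG} strengthened the case $k=2$ by finding three disjoint isolating sets. Zhang, Yang and Jin \cite{ZYJ} conjectured the analogous statement for $k \geq 3$ and proved it for graphs of maximum degree at most $k$.

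The proof in \cite{BFK} deletes a closed neighbourhood and analyses how the special components of the remaining graph are attached to it. Borg \cite{Borg} later gave a more efficient argument of this type for a larger set $\mathcal{F}$. That argument treats $k \geq 3$ and quotes Theorem~\ref{main} for $k \leq 2$. We instead choose the part of the graph that is to be \emph{kept}, taking it to be connected and as large as possible (Lemma~\ref{split}). There are then no components to classify, and the cases $k \leq 2$ need not be quoted.

Several ingredients have precedents. Caro and Hansberg \cite{CaHa17} kept the remaining graph connected for $k=2$ by using a breadth-first search tree. The deletion of a $k$-clique together with one of its neighbours occurs in \cite{BFK, Borg, ZYJ}. Graphs on $2k+1$ vertices also need separate attention in \cite{BFK, Borg}, as do graphs on $8$ vertices for $k=2$ in \cite{BFK, CaHa17}. Maximizing a component is a standard way of finding non-separating subgraphs; see, for example, \cite{TT}. Our contribution is the observation that, after such a choice, one vertex takes care of all the $k$-cliques that do not lie in the kept part.

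As noted in \cite{BFK}, the theorem answers a question in \cite{CaHa17} on the growth of $\iota(n,k)$.

\begin{cor}[\cite{BFK}]
For each $k \geq 1$, the ratio $\iota(n,k)/n$ tends to $\frac{1}{k+1}$ as $n \rightarrow \infty$.
\end{cor}
\textbf{Proof.} For $n \geq 3$, Theorem~\ref{main} places the ratio within $\frac{1}{n}$ of $\frac{1}{k+1}$.~\hfill{$\Box$}

\section{Proof of Theorem~\ref{main}} \label{Proofsection}

We need two lemmas. The first is a routine variant of a lemma in \cite{BFK}, and the second is the main step.

A \emph{lollipop} is a vertex set $K \cup \{y\}$, where $K$ is a $k$-clique and $y$ is a vertex outside $K$ with a neighbour in $K$. Two facts are immediate.
\begin{enumerate}
\item[(a)] Each lollipop $X$ has a vertex $v$ with $X \subseteq N[v]$.
\item[(b)] In a connected graph, each $k$-clique that is not the whole vertex set extends to a lollipop.
\end{enumerate}

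\begin{lemma} \label{onevertex}
Let $v \in V(G)$ and $B \subseteq V(G)$. If every $k$-clique of $G-N[v]$ lies in $B$, then $\iota(G,k) \leq 1 + \iota(G[B],k)$.
\end{lemma}
\textbf{Proof.} Adding $v$ to a $k$-clique isolating set of $G[B]$ gives one of $G$.~\hfill{$\Box$}

\begin{lemma} \label{split}
If $G$ is connected and $\iota(G,k) \geq 2$, then $V(G)$ has a partition into sets $A$ and $B$ such that $G[A]$ and $G[B]$ are connected, $|A| \geq k+1$, and
\[ \iota(G,k) \leq 1 + \iota(G[B],k). \]
\end{lemma}
\textbf{Proof.} Since $\iota(G,k) \geq 2$, $G$ has a lollipop by (b), and this lollipop is not all of $V(G)$ by (a). We can therefore choose a largest set $B$ such that $G[B]$ is connected and $A = V(G) \setminus B$ contains a lollipop, say $X$. By maximality, $G[B]$ is a component of $G-X$. Every other component of $G-X$ has an edge to $X$, so $G[A]$ is connected. Also, $|A| \geq |X| = k+1$.

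Let $S$ be the set of vertices in $A$ that have a neighbour in $B$. As $G$ is connected, $S \neq \emptyset$. Moreover,
\begin{equation} \label{key}
\mbox{every lollipop in $A$ contains $S$,}
\end{equation}
because a vertex of $S$ missed by such a lollipop could be added to $B$.

If $|S|=1$, let $v$ be the vertex in $S$. Otherwise, use (a) to choose $v$ with $X \subseteq N[v]$. By (\ref{key}), $S \subseteq N[v]$ in both cases. Let $K$ be a $k$-clique of $G-N[v]$. Since $K$ avoids $S$, it lies in $A$ or in $B$. Suppose $K \subseteq A$. By (b), $A$ contains a lollipop $K \cup \{y\}$, and (\ref{key}) forces $S = \{y\}$. But then $v=y$, so $v$ has a neighbour in $K$, a contradiction. Hence $K \subseteq B$, and Lemma~\ref{onevertex} applies.~\hfill{$\Box$}

\bigskip
\noindent
\textbf{Proof of Theorem~\ref{main}.} Fix $k$, and suppose that $G$ is a counterexample to the bound with the least number $n$ of vertices. Then $G$ contains a $k$-clique but is not one, so $n \geq k+1$, and hence $\iota(G,k) \geq 2$. Take $A$ and $B$ as in Lemma~\ref{split}. We have
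\begin{equation} \label{count}
(k+1)\,\iota(G[B],k) > n-(k+1) \geq |B|.
\end{equation}
By the minimality of $n$, $G[B]$ is special. The left-hand side of (\ref{count}) therefore equals $|B|+1$ (it is $k+1$ for the $k$-clique and $6$ for the $5$-cycle), so $|A| = k+1$.

\medskip
\noindent
\emph{Case 1: $B$ is a $k$-clique.} Here $n = 2k+1$. Since $\iota(G,k) \geq 2$, the graph $G-N[w]$ contains a $k$-clique for every vertex $w$. Thus all degrees are at most $k$ and, by (a), the complement in $V(G)$ of any lollipop is a $k$-clique.

Choose $x \in A$ with a neighbour in $B$. Then $B \cup \{x\}$ is a lollipop, so $C = A \setminus \{x\}$ is a $k$-clique. As $G[A]$ is connected, $x$ has a neighbour in $C$ too. A $k$-clique $K$ of $G-N[x]$ is therefore neither $B$ nor $C$, so it contains adjacent vertices $b \in B$ and $c \in C$. The complements of the lollipops $C \cup \{b\}$ and $B \cup \{c\}$ are cliques containing $x$, so $N[x]$ contains every vertex other than $b$ and $c$. Hence $K = \{b,c\}$ and $k=2$. Writing $B = \{b,b'\}$ and $C = \{c,c'\}$, we obtain the spanning cycle $xb'bcc'x$. All degrees are at most $2$, so $G$ is a $5$-cycle. This is a contradiction, as $G$ is not special.

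\medskip
\noindent
\emph{Case 2: $k=2$ and $G[B]$ is a $5$-cycle.} Here $n=8$, so $\iota(G,2) \geq 3$. Let $b_1, \dots, b_5$ be the vertices of the cycle in order, with subscripts taken modulo $5$.

Suppose that $b_i$ has a neighbour in $A$. Then the $5$-vertex graph $H = G[A \cup \{b_i,b_{i+1}\}]$ is connected. The other three vertices of $G$ lie in $N[b_{i+3}]$, so $\iota(H,2) \geq 2$ by Lemma~\ref{onevertex}. By the minimality of $n$, $H$ is a $5$-cycle. Thus $G[A]$ is a path, each of $b_i$ and $b_{i+1}$ has exactly one neighbour in $A$, and these neighbours are opposite ends of the path. In particular, the argument can be repeated with $b_{i+1}$.

Since $G$ is connected, some $b_i$ does have a neighbour in $A$. Going round the cycle from $b_i$, we find that its vertices are joined alternately to the two ends of $G[A]$. This is impossible because $5$ is odd, and the bound is proved.

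\medskip
Finally, let $n \geq 3$ and $q = \lfloor \frac{n}{k+1} \rfloor$. The connected $n$-vertex graph $B_{n,k}$ is a path if $q=0$ and contains a $(k+1)$-clique otherwise, so it is not special. A $k$-clique isolating set of $B_{n,k}$ must meet each of the $q$ disjoint sets $N[F_i] = F_i \cup \{i\}$. Together with the bound, this gives $q \leq \iota(B_{n,k},k) \leq \iota(n,k) \leq q$.~\hfill{$\Box$}

\end{document}
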